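\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathcal K}
\newcommand{\TT}{\mathcal T}
\newcommand{\id}{\textup{id}}
\newcommand{\inv}{^{-1}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator*{\clspn}{\overline{span}}

\begin{document}

\title[The minimal exact and Morita compatible coaction functor]{A short proof that there is a minimal exact and Morita compatible coaction functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Kaliszewski, Landstad, and Quigg that the greatest lower bound of all exact and Morita compatible coaction functors again has both properties. Exactness is read off from a single formula for kernels. The proof uses neither the exactness of maximalization nor any exactness theorem for crossed products.
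\end{abstract}

\maketitle

\section{Introduction}

In \cite{bgw}, Baum, Guentner, and Willett reformulated the Baum-Connes conjecture for a locally compact group $G$ in terms of the smallest crossed-product functor that is exact and Morita compatible.

In \cite{klq}, Kaliszewski, Landstad, and Quigg developed a parallel theory of \emph{coaction functors}, which yield crossed-product functors when applied to dual coactions. Their main theorem \cite[Theorems~4.9 and~4.22]{klq} says that every nonempty collection of coaction functors has a greatest lower bound, and that the greatest lower bound of all the exact and Morita compatible ones retains both properties. They observed in \cite[Section~2]{klq2} that the same argument handles each property separately, for any nonempty collection. We prove the theorem in this more precise form.

The argument of \cite{klq}, which is the only one we know of, begins by showing that maximalization is exact. This rests on Nilsen's exactness theorem for crossed products by coactions \cite{nilsen} and Green's for full crossed products by actions \cite{green}. A $3\times3$ diagram then turns exactness of a coaction functor into two identities between ideals, and these are checked one at a time for the greatest lower bound.

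We compare the greatest lower bound $\sigma$ of a collection $\TT$ directly with the members of $\TT$. Writing $\Gamma^\tau$ for the natural surjection from $\tau$ to $\sigma$, we show that
\[
\ker\phi^\sigma=\clspn_{\tau\in\TT}\Gamma^\tau(\ker\phi^\tau)
\]
whenever the range of the morphism $\phi$ is an ideal. Both maps in a short exact sequence are of this kind, so exactness passes to $\sigma$ at once. The formula requires only that the maximalization of $\phi$ again have an ideal as its range, and this follows in a few lines from the axioms for a coaction. Exactness of maximalization is not needed to make the collection nonempty either, since the identity functor serves that purpose.

Section~\ref{prelim} fixes conventions and proves the fact about ranges (Lemma~\ref{range}). In Section~\ref{functors} we construct greatest lower bounds, prove the kernel formula (Proposition~\ref{kernel}), and deduce the main theorem (Theorem~\ref{main}). We close by saying which steps are shared with \cite{klq} and which have been removed.

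\section{Preliminaries}\label{prelim}

Our conventions are those of \cite{ekq} and \cite[Appendix~A]{ekqr}. The group $G$ is locally compact, ideals are closed and two-sided, and tensor products are minimal. We write $\KK=\KK(L^2(G))$, and $[S]$ for the closed linear span of a set $S$. What we recall about coactions, here and in Section~\ref{functors}, is already needed to state the theorem.

A \emph{coaction} $(A,\delta)$ is an injective homomorphism $\delta:A\to M(A\otimes C^*(G))$ such that
\[
[\delta(A)(1\otimes C^*(G))]=A\otimes C^*(G)
\quad\text{and}\quad
(\delta\otimes\id)\circ\delta=(\id\otimes\delta_G)\circ\delta.
\]
Applying the trivial character $1_G$ to the last leg of the second identity shows that, given these two conditions, injectivity is equivalent to
\begin{equation}\label{counit}
(\id\otimes1_G)\circ\delta=\id_A.
\end{equation}
A \emph{morphism} $\phi:(A,\delta)\to(B,\epsilon)$ is a possibly degenerate homomorphism $\phi:A\to B$ such that
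\[
\epsilon(\phi(a))(1\otimes c)=(\phi\otimes\id)\bigl(\delta(a)(1\otimes c)\bigr)
\qquad(a\in A,\ c\in C^*(G)).
\]
A sequence of morphisms is \emph{exact} if it is exact as a sequence of $C^*$-algebras.

Let $\lambda$ and $\rho$ be the left and right regular representations. Put $R=C^*_r(G)$ and $j_A=(\id\otimes\lambda)\circ\delta$. Applying $\id\otimes\lambda$ to the last display and taking closed spans, we get
\begin{equation}\label{span}
[j_B(\phi(A))(1\otimes R)]=\phi(A)\otimes R
\end{equation}
for every morphism $\phi:(A,\delta)\to(B,\epsilon)$.

With $C_0(G)$ acting on $L^2(G)$ by multiplication, the crossed product is
\[
A\rtimes G=[j_A(A)(1\otimes C_0(G))]\subset M(A\otimes\KK).
\]
Its full crossed product by the dual action is written $A\rtimes G\rtimes G$. The \emph{canonical surjection} $\Phi_A:A\rtimes G\rtimes G\to A\otimes\KK$ is the integrated form of the above inclusion and $1\otimes\rho$. The \emph{normalization} of $A$ is $A/\ker j_A$.

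\subsection*{Maximalization}

Maximalization is a functor $(A,\delta)\mapsto(A^m,\delta^m)$, $\phi\mapsto\phi^m$ on coactions, with natural surjective morphisms $q^m_A:A^m\to A$, such that $q^m_A\rtimes G$ and $\Phi_{A^m}$ are isomorphisms (see \cite[Theorem~3.3]{ekq}, \cite[Section~6]{fischer}, and \cite[Section~3]{klq2}). Here $q^m_A\rtimes G$ is the restriction of $q^m_A\otimes\id$, so it sends $j_{A^m}(a)(1\otimes f)$ to $j_A(q^m_A(a))(1\otimes f)$ for $f\in C_0(G)$. Its injectivity therefore gives
\begin{equation}\label{small}
\ker q^m_A\subset\ker j_{A^m}.
\end{equation}

\begin{lem}\label{range}
Let $\phi:(A,\delta)\to(B,\epsilon)$ be a morphism. If $\phi(A)$ is an ideal of $B$, then $\phi^m(A^m)$ is an ideal of $B^m$.
\end{lem}

\begin{proof}
Put $D=\phi^m(A^m)$ and $j=j_{B^m}$. Since $q^m_B(D)=\phi(A)$ is an ideal, we have $B^mD\subset D+\ker q^m_B$. Thus $j(B^m)j(D)\subset j(D)$ by \eqref{small}. Now use \eqref{span} for $\phi^m$, and its adjoint for $\id_{B^m}$:
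\begin{align*}
(B^m\otimes R)(D\otimes R)
&\subset[(1\otimes R)\,j(B^m)\,j(D)\,(1\otimes R)]\\
&\subset[(1\otimes R)\,j(D)\,(1\otimes R)]=D\otimes R.
\end{align*}
Slicing by functionals on $R$ gives $B^mD\subset D$. As $D$ is a $C^*$-subalgebra, it is an ideal.
\end{proof}

\section{Coaction functors}\label{functors}

\begin{defn}[{\cite[Definitions~4.1 and~4.7]{klq}}]
A \emph{coaction functor} is a functor $\tau:(A,\delta)\mapsto(A^\tau,\delta^\tau)$, $\phi\mapsto\phi^\tau$ on coactions, equipped with natural surjective morphisms $q^\tau_A:A^m\to A^\tau$ whose kernels
\[
A^m_\tau:=\ker q^\tau_A
\]
are contained in $\ker j_{A^m}$. We write $\sigma\le\tau$ if $A^m_\tau\subset A^m_\sigma$ for all $(A,\delta)$.
\end{defn}

By \eqref{small}, the identity functor, with the maps $q^m_A$, is a coaction functor.

\subsection*{Greatest lower bounds}

Fix a nonempty collection $\TT$ of coaction functors. It may be a proper class, which is harmless because the ideals of a given $C^*$-algebra form a set. The following construction is that of \cite[Theorem~4.9]{klq}, modeled in turn on \cite[Section~3]{bgw}.

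\begin{prop}\label{glb}
There is a coaction functor $\sigma$ such that
\[
A^m_\sigma=\clspn_{\tau\in\TT}A^m_\tau
\]
for all $(A,\delta)$, and it is a greatest lower bound of $\TT$.
\end{prop}

\begin{proof}
Let $q^\sigma_A:A^m\to A^\sigma$ be the quotient map by the displayed ideal, which lies in $\ker j_{A^m}$. For each $\tau\in\TT$ there is a surjection $\Gamma^\tau_A:A^\tau\to A^\sigma$ with $q^\sigma_A=\Gamma^\tau_A\circ q^\tau_A$. For any morphism $\phi:(A,\delta)\to(B,\epsilon)$ we have
\begin{align*}
(q^\sigma_A\otimes\id)\circ\delta^m&=(\Gamma^\tau_A\otimes\id)\circ\delta^\tau\circ q^\tau_A,\\
q^\sigma_B\circ\phi^m&=\Gamma^\tau_B\circ\phi^\tau\circ q^\tau_A.
\end{align*}
So the left-hand sides vanish on every $A^m_\tau$, and descend to homomorphisms $\delta^\sigma$ and $\phi^\sigma$ on $A^\sigma$. Because the maps $q^\sigma$ are surjective, the coaction axioms (with injectivity in the form \eqref{counit}) pass from $\delta^m$ to $\delta^\sigma$, and equivariance and functoriality pass from $\phi^m$ to $\phi^\sigma$. The maps $q^\sigma$ are equivariant and natural by construction. Thus $\sigma$ is a coaction functor, and it is a greatest lower bound by the definition of the ordering.
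\end{proof}

We keep the notation $\sigma$ and $\Gamma^\tau$ from now on. Cancelling $q^\tau_A$ in the second identity of the proof gives
\begin{equation}\label{natural}
\phi^\sigma\circ\Gamma^\tau_A=\Gamma^\tau_B\circ\phi^\tau.
\end{equation}

\subsection*{Exact coaction functors}

A coaction functor is \emph{exact} if it preserves short exact sequences. The next result makes no exactness assumption.

\begin{prop}\label{kernel}
If $\phi:(A,\delta)\to(B,\epsilon)$ is a morphism whose range is an ideal, then
\[
\ker\phi^\sigma=\clspn_{\tau\in\TT}\Gamma^\tau_A(\ker\phi^\tau).
\]
\end{prop}

\begin{proof}
The inclusion $\supset$ follows from \eqref{natural}. For the other, consider the ideals
\[
N_\tau=(\phi^m)\inv(B^m_\tau)=(q^\tau_A)\inv(\ker\phi^\tau)
\quad\text{and}\quad
N=\clspn_{\tau\in\TT}N_\tau
\]
of $A^m$. By Lemma~\ref{range}, $D=\phi^m(A^m)$ is an ideal, so
\[
DB^m_\tau\subset D\cap B^m_\tau=\phi^m(N_\tau)\subset\phi^m(N)
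\]
for all $\tau\in\TT$. Let $a\in A^m$ with $q^\sigma_A(a)\in\ker\phi^\sigma$. Since $\phi^m(N)$ is closed,
\[
\phi^m(a)\in D\cap B^m_\sigma=[DB^m_\sigma]\subset\phi^m(N).
\]
But $N$ contains $\ker\phi^m$, as $\TT$ is nonempty, so $a\in N$. Hence $q^\sigma_A(a)$ is in the closed span of the sets $q^\sigma_A(N_\tau)=\Gamma^\tau_A(\ker\phi^\tau)$.
\end{proof}

\begin{cor}\label{exact}
If every $\tau\in\TT$ is exact, then so is $\sigma$.
\end{cor}

\begin{proof}
Let $0\to I\xrightarrow{\phi}A\xrightarrow{\psi}B\to0$ be an exact sequence of coactions. Proposition~\ref{kernel} applies to both $\phi$ and $\psi$. For every $\tau\in\TT$ we have $\ker\phi^\tau=0$ and, by \eqref{natural},
\[
\Gamma^\tau_A(\ker\psi^\tau)=\Gamma^\tau_A(\phi^\tau(I^\tau))=\phi^\sigma(I^\sigma).
\]
Hence $\ker\phi^\sigma=0$ and $\ker\psi^\sigma=\phi^\sigma(I^\sigma)$. Finally, $\psi^\sigma$ is surjective because $\psi^\sigma\circ\Gamma^\tau_A=\Gamma^\tau_B\circ\psi^\tau$ is.
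\end{proof}

\begin{rem}
Inverse images under a general homomorphism do not respect sums of ideals, as the diagonal map $\mathbb C\to\mathbb C\oplus\mathbb C$ shows. This is the only reason that Lemma~\ref{range} is needed.
\end{rem}

\subsection*{Morita compatible coaction functors}

An \emph{$(A,\delta)-(B,\epsilon)$ imprimitivity bimodule} is an $A-B$ imprimitivity bimodule $X$ with a $\delta-\epsilon$ compatible coaction $\zeta$. The three coactions are then the corners of a coaction on the linking algebra $L=\left(\begin{smallmatrix}A&X\\ *&B\end{smallmatrix}\right)$. Crossed products of bimodules are formed corner by corner \cite[Chapter~3]{ekqr}, so that
\begin{equation}\label{link}
L\rtimes G\rtimes G=
\begin{pmatrix}A\rtimes G\rtimes G&Y\\ *&B\rtimes G\rtimes G\end{pmatrix}
\end{equation}
is the linking algebra of the imprimitivity bimodule $Y=X\rtimes G\rtimes G$.

Identify $A\rtimes G\rtimes G$ with $A^m\otimes\KK$ by means of $\Phi_{A^m}\circ(q^m_A\rtimes G\rtimes G)\inv$, and likewise for $B$. The definition of $\Phi$ gives
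\[
\Phi_A\circ(q^m_A\rtimes G\rtimes G)=(q^m_A\otimes\id)\circ\Phi_{A^m},
\]
so this identification turns $\Phi_A$ into $q^m_A\otimes\id$. In particular,
\begin{equation}\label{kerPhi}
\ker\Phi_A=(\ker q^m_A)\otimes\KK.
\end{equation}

In \cite[Definition~4.16]{klq} one writes $Y\cong X^m\otimes\KK$ with $X^m$ an $A^m-B^m$ imprimitivity bimodule, and calls $\tau$ \emph{Morita compatible} if, for every $(X,\zeta)$, the Rieffel correspondence of $X^m$ matches $A^m_\tau$ with $B^m_\tau$. This means that $[A^m_\tau X^m]=[X^mB^m_\tau]$. Tensoring with $\KK$, which can be undone by slicing, turns the condition into
\begin{equation}\label{morita}
[(A^m_\tau\otimes\KK)\,Y]=[Y\,(B^m_\tau\otimes\KK)].
\end{equation}
We use it in this form, and so have no need to construct $X^m$.

The following fact is \cite[Lemma~4.21]{klq}. Our argument for it is the one used in the proof of \cite[Proposition~3.5]{ekq}.

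\begin{lem}\label{identity}
The identity functor is Morita compatible.
\end{lem}

\begin{proof}
The coaction on $L$ restricts to $\delta$ and $\epsilon$, so $\Phi_L$ restricts to $\Phi_A$ and $\Phi_B$ on the diagonal corners of \eqref{link}. We claim that
\[
[(\ker\Phi_A)\,Y]=Y\cap\ker\Phi_L.
\]
The inclusion $\subset$ is clear. If $y\in Y\cap\ker\Phi_L$, then $yy^*\in\ker\Phi_A$ and $y=\lim_n(yy^*)^{1/n}y$, which gives $\supset$. By symmetry the right-hand side also equals $[Y\ker\Phi_B]$. In view of \eqref{kerPhi}, this is \eqref{morita} for the identity functor.
\end{proof}

\begin{thm}[Kaliszewski, Landstad, and Quigg]\label{main}
Every nonempty collection $\TT$ of coaction functors has a greatest lower bound $\sigma$. If all members of $\TT$ are exact then so is $\sigma$, and if all are Morita compatible then so is $\sigma$. Moreover, the collection of all exact and Morita compatible coaction functors is nonempty, and hence has a smallest member.
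\end{thm}

\begin{proof}
Existence and exactness are Proposition~\ref{glb} and Corollary~\ref{exact}. If \eqref{morita} holds for every $\tau\in\TT$, then taking the closed span over $\tau$ on both sides gives \eqref{morita} for $\sigma$. For the last assertion, the identity functor is trivially exact, and it is Morita compatible by Lemma~\ref{identity}.
\end{proof}

\subsection*{Comparison with \cite{klq}}

The formula for $A^m_\sigma$, the passage of Morita compatibility to closed spans, and the use of distributivity of ideals (here in the form $D\cap B^m_\sigma=[DB^m_\sigma]$) are shared with \cite{klq}.

The difference is in the treatment of exactness. There it depends on:
\begin{enumerate}
\item Nilsen's theorem \cite[Theorem~2.3]{nilsen} and Green's theorem \cite[Proposition~12]{green};
\item exactness of maximalization \cite[Theorem~4.11]{klq}, deduced from these by duality;
\item a $3\times3$ lemma and the exactness criterion it yields \cite[Lemma~2.1 and Theorem~4.12]{klq};
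\item a separate computation for each of the two conditions in that criterion.
\end{enumerate}
All four items are replaced by Lemma~\ref{range} and Proposition~\ref{kernel}, with the immediate Corollary~\ref{exact}. The statement of Lemma~\ref{range} also follows from (2), but it says nothing about the kernel of $\phi^m$. Identifying that kernel is what requires the theorems of Nilsen and Green. In Proposition~\ref{kernel} we never have to identify it, because it lies in every $N_\tau$.

\begin{rem}
A coaction functor has the \emph{ideal property} if it takes the first map of every short exact sequence to an injection. This property is shown in \cite[Section~4]{klq2} to pass to greatest lower bounds. That result is also a special case of Proposition~\ref{kernel}.
\end{rem}

\end{document}
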